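\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[left=2.8cm,right=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ssub}{\Sigma_{\mathrm{sub}}}
\newcommand{\Ssq}{\Sigma_{\mathrm{sq}}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\newterm}[1]{\textbf{#1}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\chr}{\mathsf{ch}}
\DeclareMathOperator{\wt}{\mathsf{w}}
\DeclareMathOperator{\WP}{\mathsf{WP}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
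\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{topsep=6pt,itemsep=6pt}

\begin{document}

\title[Containment of representations of linear algebraic groups]{Asymptotic and catalytic containment\\ of representations of linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fritz gave almost necessary and sufficient character inequalities for one representation of $\SU(n)$ to be contained in another after taking tensor powers, or after tensoring with a catalyst. We extend his theorem to every linear algebraic group over an algebraically closed field of any characteristic, and we remove its genericity assumption. Since representations need not be semisimple, containment can mean either subrepresentation or subquotient. For each meaning we determine the cone on which the inequalities have to be imposed.

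We also find the exact exponential rate at which copies of one tensor power fit into copies of another. This holds for subquotients in every characteristic and for subrepresentations in characteristic zero, and it fails for subrepresentations in positive characteristic. The proofs rest on a comparison theorem for Kronecker powers of matrices of regular functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We prove the following extension of a theorem of Fritz~\cite[Theorem~1.1]{fritz}, which treats the subrepresentation relation for $G=H=\SL(n,\C)$. The notation is explained after the statement.

\begin{thm}\label{main}
Let $G$ be a linear algebraic group over an algebraically closed field $k$, realized as an observable subgroup of a connected reductive group $H$. Let
\[
\rho : H \longrightarrow \GL(V), \qquad \sigma : H \longrightarrow \GL(W)
\]
be nonzero representations. Let $\preceq$ denote one of the relations ``is isomorphic to a subrepresentation of'' and ``is isomorphic to a subquotient of'' between representations of $G$, and let $\Sigma$ be the corresponding cone $\Ssub$ or $\Ssq$. Assume:
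\begin{enumerate}[label=(\roman*)]
\item\label{real} $\chr_\rho(y)<\chr_\sigma(y)$ for all $y\in\Sigma$.
\item\label{trop} $\wt_\rho(y)<\wt_\sigma(y)$ for all nonzero $y\in\Sigma$.
\end{enumerate}
Then:
\begin{enumerate}[label=(\alph*)]
\item \newterm{Catalytic}: $\rho\otimes\eta\preceq\sigma\otimes\eta$ for some nonzero representation $\eta$ of $G$.
\item \newterm{Asymptotic}: for all $n\gg1$, we have $\rho^{\otimes n}\preceq\sigma^{\otimes n}$ if and only if the scalar subgroup $Z_\sigma$ acts on $\rho^{\otimes n}$ and on $\sigma^{\otimes n}$ through the same character.
\end{enumerate}
In the other direction, a catalytic containment, or a containment $\rho^{\otimes n}\preceq\sigma^{\otimes n}$ for one $n\ge1$, implies the non-strict versions of \ref{real} and \ref{trop}.
\end{thm}

Groups are reduced but need not be connected, and representations are rational and finite-dimensional. A closed subgroup $G\subseteq H$ is \newterm{observable} if every representation of $G$ embeds in a representation of $H$. Any two representations of any $G$ arise as in the theorem for a suitable $H$ (Remark~\ref{wlog}). The \newterm{scalar subgroup} $Z_\sigma$ is the scheme-theoretic kernel of $G\to\PGL(W)$.

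We fix a maximal torus $T\subseteq H$ and put $\fa\coloneqq X_*(T)\otimes\R$. In terms of the weight spaces $V_\mu$ and the weight polytope $\WP(\rho)$, we set for $y\in\fa$
\[
\chr_\rho(y)\coloneqq\sum_\mu \dim V_\mu\; e^{\langle\mu,y\rangle},\qquad
\wt_\rho(y)\coloneqq\max_{\mu\in\WP(\rho)}\langle\mu,y\rangle,\qquad
V^{y\ge c}\coloneqq\bigoplus_{\langle\mu,y\rangle\ge c}V_\mu .
\]
Put $K\coloneqq k((t))$ and $\cO\coloneqq k[[t]]$. By the Cartan decomposition~\cite{IM}, every $x\in H(K)$ lies in $H(\cO)\lambda(t^{-1})H(\cO)$ for some $\lambda\in X_*(T)$, unique up to the Weyl group. We call such a $\lambda$ a \newterm{type} of $x$.

\begin{defn}\label{cones}
The cone $\Ssq\subseteq\fa$ is the closure of the set of all $s\lambda$, where $s\ge0$ and $\lambda$ is a type of an element of $G(K)$. For a $G$-fixed vector $v$ in a representation $M$ of $H$, put
\[
\Sigma(v)\coloneqq\{y\in\fa \mid hv\in M^{y\ge0}\text{ for some }h\in H\}.
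\]
The cone $\Ssub$ is the intersection of all $\Sigma(v)$.
\end{defn}

These cones need not be convex. Up to the Weyl group and sign conventions, $\Ssq$ is the closure of the spherical tropicalization of $G$ in the sense of Tevelev and Vogiannou~\cite{TV}. The condition defining $\Sigma(v)$ is the one familiar from the Hilbert--Mumford criterion.

\begin{rem}\label{reductive}
For $G=H$ both cones equal $\fa$, and \ref{trop} says that $\WP(\rho)$ lies in the interior of $\WP(\sigma)$. So Fritz's conditions work unchanged for connected reductive groups in every characteristic, although characters no longer determine representations. He assumes in the asymptotic part that $\sigma$ contains the trivial and the standard representation. This makes $Z_\sigma$ trivial, so that we recover his theorem.

If $G$ is the complexification of a compact Lie group, then subquotients are subrepresentations. Choose $T$ to contain a maximal torus $T_G$ of $G^\circ$. Since $G(K)=G(k)\,G^\circ(K)$, the Cartan decomposition of $G^\circ$ shows that $\Ssq$ is the union of the Weyl translates of $X_*(T_G)\otimes\R$. The inequalities are thus imposed on the positive real points of $T_G$, which answers~\cite[Problem~1.3]{fritz}. For connected compact groups, the role of this positive torus goes back to Handelman~\cite{han1,han2}. Our main interest is in groups whose representations are not semisimple.
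\end{rem}

Our second result is quantitative and allows equality in \ref{trop}. For subquotients and for subrepresentations respectively, define $\Lambda=\Lambda(\rho,\sigma)\in(0,\infty]$ by
\[
\Lambda\coloneqq\sup_{y\in\Ssq}\frac{\chr_\rho(y)}{\chr_\sigma(y)},\qquad\qquad
\Lambda\coloneqq\inf_v\sup_{y\in\Sigma(v)}\frac{\chr_\rho(y)}{\chr_\sigma(y)} .
\]
We write $m\cdot\rho$ for the direct sum of $m$ copies of $\rho$.

\begin{thm}\label{sharp}
Let $G,H,\rho,\sigma$ and $\preceq$ be as in Theorem~\ref{main}, without assuming \ref{real} or \ref{trop}. Let $l,m$ denote positive integers.
\begin{enumerate}[label=(\alph*)]
\item If $m/l>\Lambda$, then $l\cdot\rho\otimes\eta\preceq m\cdot\sigma\otimes\eta$ for some nonzero representation $\eta$ of $H$. If $m/l<\Lambda$, there is no such $\eta$.
\item Suppose that $\preceq$ is the subquotient relation or that $\operatorname{char}k=0$. Let $\cN$ be the set of $n\ge1$ such that $\rho^{\otimes n}$ is contained in some multiple of $\sigma^{\otimes n}$. For every $\theta>\Lambda$ and all sufficiently large $n\in\cN$,
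\[
m/l\ge\theta^n\quad\Longrightarrow\quad l\cdot\rho^{\otimes n}\preceq m\cdot\sigma^{\otimes n}\quad\Longrightarrow\quad m/l\ge\Lambda^n .
\]
In particular, if $\Lambda<1$, then $\rho^{\otimes n}\preceq\sigma^{\otimes n}$ for all sufficiently large $n\in\cN$.
\end{enumerate}
\end{thm}

Fritz obtains his theorem from the Vergleichsstellensatz of~\cite{vss}, which extends Strassen's theory of asymptotic spectra~\cite{strassen}, by computing with Schur polynomials. We follow the same philosophy, but work in the larger semiring of all matrices of regular functions. There every element is diagonal up to small losses, and the comparison becomes a question of integral dependence. Section~\ref{sec_back} collects the group theory that we need, and Section~\ref{sec_mat} treats matrices. Both theorems are proved in Section~\ref{sec_proof}, and Section~\ref{sec_ex} gives examples.

Theorem~\ref{sharp} leaves two cases undecided: the borderline $\Lambda=1$, and asymptotic embeddings in positive characteristic when \ref{trop} fails. One would like an exact criterion in terms of the functions $\chr_\rho$ and $\chr_\sigma$ on $\Sigma$. Propositions~\ref{charp} and~\ref{border} show that no such criterion exists in either case, so that the following question requires other invariants.

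\begin{prob}
Characterize catalytic and asymptotic containment in these two remaining cases.
\end{prob}

\section{Background: Embedding and splitting of representations}\label{sec_back}

We use two results from the literature.

\begin{prop}[{\cite{BHM}, \cite[\S2]{grosshans}}]\label{obs}
A closed subgroup of a linear algebraic group $L$ is observable if and only if it is the stabilizer of a vector in a representation of $L$. Reductive subgroups are observable.
\end{prop}

\begin{prop}\label{tilt}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $\pi:E\to k$ be a surjection from a representation of $H$ onto the trivial one. There are a nonzero representation $S$ of $H$ and an $H$-fixed element of $E\otimes\End(S)$ which $\pi\otimes1$ maps to $1_S$. In characteristic zero one can take $S=k$.
\item Every representation of $\SL(W)$ embeds in a direct sum of tensor powers of $W$.
\end{enumerate}
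\end{prop}

Both statements are classical in characteristic zero. In positive characteristic and for semisimple simply connected $H$, part (a) is due to Coulembier, Entova-Aizenbud and Heidersdorf~\cite[Theorem~3.3.1 and its proof]{CEH}, with $S$ a Steinberg module. For general $H$, first replace $E$ by its invariants under the central torus. Then apply that result to the simply connected cover of the derived group, and replace $S$ by $S\otimes S^*$, which is a representation of the adjoint group.

For (b), every representation embeds in a tilting module~\cite[Remark~3.3.2]{CEH}. Tilting modules are summands of sums of tensor products of exterior powers of $W$~\cite{donkin}, and $\bigwedge^iW$ embeds in $W^{\otimes i}$.

\begin{rem}\label{wlog}
Let $G$ be a closed subgroup of a linear algebraic group $L$. By Chevalley's theorem, $G$ is the stabilizer of a line $kv$ in a representation $M$ of $L$. If $G$ acts on this line through $\chi_0$, then $g\mapsto(g,\chi_0(g)^{-1})$ identifies $G$ with the stabilizer of $v$ in $L\times\mathbb{G}_m$. Hence $G$ is observable in $L\times\mathbb{G}_m$.

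Given arbitrary representations $V$ and $W$ of $G\subseteq\GL_N$, we can therefore take
\[
H=\GL_N\times\mathbb{G}_m\times\GL(V)\times\GL(W).
\]
\end{rem}

\begin{lem}\label{universal}
In the setting of Theorem~\ref{main}:
\begin{enumerate}[label=(\alph*)]
\item There is a representation $\upsilon$ of $H$ such that every representation of $G$ embeds in $\upsilon^{\otimes i}$ for all $i\gg1$.
\item If $\dim W\ge2$ and $Z_\sigma$ acts trivially on a representation $E$ of $G$, then $E\otimes\chi\emb\sigma^{\otimes j}$ for some $j$ and some character $\chi$ of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Embed $H$ in some $\SL(U)$. Then $G$ is observable in $\SL(U)$ by Proposition~\ref{obs}, and $\upsilon=k\oplus k\oplus U$ works by Proposition~\ref{tilt}(b).

(b) The representation $E$ descends to the image of $G$ in $L\coloneqq\PGL(W)$. Applying Remark~\ref{wlog} to this image gives $E\emb\bigoplus_iE_i\otimes\chi_0^{-i}$, with finitely many representations $E_i$ of $L$. If $i_0$ is an upper bound for the indices, then $E\otimes\chi_0^{i_0}$ embeds in the representation $E'\coloneqq\bigoplus_iE_i\otimes M^{\otimes(i_0-i)}$ of $L$.

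Put $d\coloneqq\dim W$. As a representation of $\SL(W)$, the space $E'$ embeds in a sum $\bigoplus_iW^{\otimes n_i}$. The scheme-theoretic centre acts trivially on $E'$, so we can discard the summands with $d\nmid n_i$. Now $W^{\otimes d}$ contains the nonzero invariant $\omega$ obtained by antisymmetrizing a basis. Moreover $W^{\otimes2d}$ contains two independent invariants, namely $\omega\otimes\omega$ and its image under the transposition $(d,d+1)$. Hence the sum embeds in a single $W^{\otimes dj}$. The resulting map $E'\emb W^{\otimes dj}\otimes\det^{-j}$ is $L$-equivariant, and twisting it by $\det^j$ gives the claim.
\end{proof}

\section{The preordered semiring of matrices over a ring}\label{sec_mat}

Fix a finitely generated commutative $k$-algebra $R$ and a subalgebra $A\subseteq R$. For rectangular matrices $a,b$ over $R$, we write
\[
a\le_Ab\quad:\Longleftrightarrow\quad a=PbQ\ \text{ for some matrices $P$ over $k$ and $Q$ over $A$},
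\]
and we drop the subscript when $A=k$. Up to permutations of rows and columns, matrices form a commutative semiring under direct sum and Kronecker product, and both operations are monotone. We regard elements of $R$ as $1\times1$ matrices. Let $C(a)$ be the $k$-span of the entries of $a$. Since $R$ is commutative, $\dim C(a^{\otimes n})$ is bounded by a polynomial in $n$.

An \newterm{arc} is a $k$-algebra homomorphism $x:R\to K$. Suppose that the nonzero entries in the Smith normal form of $x(a)$ over $\cO$ are $t^{-n_1},\dots,t^{-n_r}$, with $n_1\ge\dots\ge n_r$. For $s\ge0$ we put
\[
\chr_a(x,s)\coloneqq\sum_{i=1}^re^{sn_i}.
\]
This is additive and multiplicative in $a$. Multiplication by matrices over $\cO$ increases neither $r$ nor any $n_i$. Hence $a\le_Ab$ implies $\chr_a(x,s)\le\chr_b(x,s)$ whenever $x(A)\subseteq\cO$.

Functionals of this kind appear in~\cite[\S3.1.4]{sheshadri} as spectral points for matrices over a ring. The next theorem says that they suffice even when $P$ and $Q$ are constant, where no Smith normal form is available.

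\begin{thm}\label{matrix}
Let $a,b$ be nonzero matrices over $R$ and let $0<\Lambda<\infty$. Suppose that there is a finitely generated subalgebra $A_0\subseteq A$ such that
\begin{equation}\label{hyp}
\chr_a(x,s)\le\Lambda\chr_b(x,s)\qquad\text{for all $s\ge0$ and all arcs with }x(A_0)\subseteq\cO .
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item If $\Lambda<1$, then $a\otimes c\le_Ab\otimes c$ for some nonempty direct sum $c$ of matrices $a^{\otimes i}\otimes b^{\otimes j}$.
\item Let $\cN$ be the set of $n\ge1$ with $a^{\otimes n}\le_Am\cdot b^{\otimes n}$ for some $m$, and let $\theta>\Lambda$. For all sufficiently large $n\in\cN$, we have $l\cdot a^{\otimes n}\le_Am\cdot b^{\otimes n}$ whenever $m/l\ge\theta^n$.
\end{enumerate}
\end{thm}

We begin with linear algebra. A $k$-linear functional $\phi:R\to k$ is applied to matrices entrywise.

\begin{lem}\label{ranks}
Let $b\ne0$ and $D\coloneqq\dim C(b)$.
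\begin{enumerate}[label=(\alph*)]
\item If $2D^2\rk\phi(a)\le\rk\phi(b)$ for all $\phi$, then $a\le b$.
\item There are $f_1,\dots,f_D\in R$ and positive integers $r_1,\dots,r_D$ with
\[
b\;\le\;\bigoplus_{i=1}^Dr_i\cdot f_i\;\le\;2D^3\cdot b .
\]
\end{enumerate}
\end{lem}

The maximal rank argument below is standard in the theory of locally linearly dependent operators~\cite{BS}. A related diagonalization of matrix spaces of large rank is used in~\cite{BCLSZ}.

\begin{proof}
Choose a basis $\phi_1,\dots,\phi_D$ of $C(b)^*$ greedily, so that $r_i\coloneqq\rk\phi_i(b)$ is minimal among all functionals outside the span of $\phi_1,\dots,\phi_{i-1}$. Let $f_1,\dots,f_D$ be the dual basis of $C(b)$. Then $1\le r_1\le\dots\le r_D$, and
\begin{equation}\label{greedy}
\phi(f_i)\ne0\quad\Longrightarrow\quad\rk\phi(b)\ge r_i .
\end{equation}
If $C(a)\subseteq C(b)$, then $a=\sum_if_i\,\phi_i(a)$. Rank factorizations of the constant matrices $\phi_i(a)$ then give
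\begin{equation}\label{upper}
a\;\le\;\bigoplus_i\rk\phi_i(a)\cdot f_i .
\end{equation}

(a) The hypothesis implies $C(a)\subseteq C(b)$. List the diagonal entries on the right of \eqref{upper} as $g_1,g_2,\dots$, in order of increasing $i$. If $g_j=f_i$, then $j\le(r_1+\dots+r_i)/(2D^2)\le r_i/(2D)$. So \eqref{greedy} gives
\begin{equation}\label{big}
\phi(g_j)\ne0\quad\Longrightarrow\quad\rk\phi(b)\ge2Dj .
\end{equation}
It suffices to construct constant row vectors $u_j$ and column vectors $z_j$ with $u_ibz_j=\delta_{ij}g_j$.

Suppose that this has been done for all indices below $j$. The spaces
\[
U\coloneqq\{u\mid ubz_i=0\ \ \forall i<j\},\qquad U'\coloneqq\{z\mid u_ibz=0\ \ \forall i<j\}
\]
have codimension at most $D(j-1)$ each. By \eqref{big}, the bilinear form $\phi(b)$ has rank at least $2D$ on $U\times U'$ whenever $\phi(g_j)\ne0$.

Choose $z_j\in U'$ such that the linear map $U\to C(b)$, $u\mapsto ubz_j$, has maximal rank. Its kernel $U_0$ has codimension at most $D$ in $U$. For $u\in U_0$ and $z\in U'$ we have $ubz\in Ubz_j$, since otherwise $z_j+\varepsilon z$ would give a larger rank for generic $\varepsilon\in k$.

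If $g_j\notin Ubz_j$, take $\phi$ vanishing on $Ubz_j$ but not on $g_j$. Then $\phi(b)$ vanishes on $U_0\times U'$, so that it has rank at most $D$ on $U\times U'$. This is a contradiction. Hence $g_j=u_jbz_j$ for some $u_j\in U$, which completes the induction.

(b) The first inequality is \eqref{upper} for $a=b$. By \eqref{greedy}, we have $\rk\phi(\bigoplus_ir_i\cdot f_i)\le D\rk\phi(b)$ for all $\phi$. So the second inequality follows from (a), applied with $2D^3\cdot b$ in place of $b$.
\end{proof}

We also need the valuative criterion for integral dependence in the following form.

\begin{lem}\label{valuative}
Let $B\subseteq R'$ be finitely generated $k$-algebras and $F\in R'$. Suppose that every arc $x:R'\to K$ with $x(B)\subseteq\cO$ satisfies $x(F)\in\cO$. Then $F$ is integral over $B$.
\end{lem}

\begin{proof}
Let $B'$ be the subalgebra of $R'[F^{-1}]$ generated by $B$ and $F^{-1}$. If $F^{-1}$ is a unit of $B'$, then clearing denominators gives an integral equation for $F$.

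Otherwise $F^{-1}$ vanishes at a closed point $z$ of $\Spec B'$. The image of $\Spec R'[F^{-1}]\to\Spec B'$ is dense and constructible, and it does not contain $z$. So there is an irreducible curve in $\Spec R'[F^{-1}]$ whose image has $z$ in its closure. Completing its function field at a place above $z$ gives an arc $x$ with $x(B')\subseteq\cO$ and $x(F^{-1})\in t\cO$, contrary to the hypothesis.
\end{proof}

To keep track of multiplicities, put
\[
\gamma(a,b)\coloneqq\inf\{m/l\mid l\cdot a\le_Am\cdot b\}\in[0,\infty].
\]
This quantity is subadditive in $a$. When the right-hand sides are finite, it satisfies $\gamma(a,c)\le\gamma(a,b)\gamma(b,c)$ and $\gamma(a\otimes a',b\otimes b')\le\gamma(a,b)\gamma(a',b')$. For $n\ge d$ we abbreviate
\[
[a,b]_{n,d}\coloneqq\bigoplus_{i=0}^da^{\otimes i}\otimes b^{\otimes(n-i)} .
\]

\begin{lem}\label{diagonal}
Let $a=\bigoplus_{i=1}^Il_i\cdot f_i$ and $b=\bigoplus_{j=1}^Jm_j\cdot g_j$ be diagonal matrices satisfying \eqref{hyp}, with $l_i,m_j\ge1$. Then there are constants $d$ and $\kappa$ such that
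\[
\gamma\big(a^{\otimes n},[a,b]_{n,d}\big)\le\kappa\,(4IJ\Lambda)^n\qquad\forall n\ge d .
\]
\end{lem}

\begin{proof}
Put $\alpha_i\coloneqq\lfloor\log_2(l_i/(J\Lambda))\rfloor$ and $\beta_j\coloneqq\lceil\log_2m_j\rceil$. For nonzero $z\in K$ write $|z|_s\coloneqq e^{-s\val z}$, and let $|0|_s\coloneqq0$. By \eqref{hyp}, every arc with $x(A_0)\subseteq\cO$ satisfies
\begin{equation}\label{star}
2^{\alpha_i}|x(f_i)|_s\le\max_j2^{\beta_j}|x(g_j)|_s\qquad\forall s\ge0 .
\end{equation}
In $R'\coloneqq R[\tau^{\pm1},\xi]$, consider
\[
F_i\coloneqq f_i\tau^{\alpha_i}\xi,\qquad G_j\coloneqq g_j\tau^{\beta_j}\xi,\qquad B\coloneqq A_0[\tau^{-1},G_1,\dots,G_J].
\]

We claim that each $F_i$ is integral over $B$. Let $x:R'\to K$ be an arc with $x(B)\subseteq\cO$. Then \eqref{star} applies, and $\val x(\tau)\le0$. If $\val x(\tau)<0$, choose $s>0$ with $|x(\tau)|_s=2$. Then \eqref{star} gives $|x(F_i)|_s\le\max_j|x(G_j)|_s\le1$. If $\val x(\tau)=0$, then letting $s\to\infty$ in \eqref{star} gives $\val x(f_i)\ge\min_j\val x(g_j)$, and hence $\val x(F_i)\ge\min_j\val x(G_j)\ge0$. So the claim follows from Lemma~\ref{valuative}.

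Consequently there is $d$ such that $B[F_1,\dots,F_I]$ is generated as a $B$-module by the monomials $F^\delta$ with $|\delta|\le d$. Let $\nu$ be a multi-index with $|\nu|=n\ge d$. Express $F^\nu$ in terms of these generators and compare the coefficients of $\tau^{\alpha\cdot\nu}\xi^n$. This shows that $f^\nu$ is an $A_0$-linear combination of the products $f^\delta g^\varepsilon$ with
\begin{equation}\label{pairs}
|\delta|\le d,\qquad|\delta|+|\varepsilon|=n,\qquad\alpha\cdot\delta+\beta\cdot\varepsilon\ge\alpha\cdot\nu .
\end{equation}
In particular $f^\nu\le_A\bigoplus f^\delta g^\varepsilon$, where the sum runs over the pairs $(\delta,\varepsilon)$ satisfying \eqref{pairs}.

Put $\kappa\coloneqq\min(1,J\Lambda)^{-d}$. Each such pair accounts for at least
\[
l^\delta m^\varepsilon\;\ge\;(J\Lambda)^{|\delta|}\,2^{\alpha\cdot\delta+\beta\cdot\varepsilon-|\varepsilon|}\;\ge\;\kappa^{-1}2^{\alpha\cdot\nu-n}
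\]
positions on the diagonal of $[a,b]_{n,d}$, and different pairs account for different positions. Therefore $\gamma(f^\nu,[a,b]_{n,d})\le\kappa\,2^{n-\alpha\cdot\nu}$. Finally, $a^{\otimes n}$ is a direct sum of $I^n$ blocks of the form $l^\nu\cdot f^\nu$, and $l^\nu\le(2J\Lambda)^n2^{\alpha\cdot\nu}$. Subadditivity of $\gamma$ now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrix}]
Let $\theta_0>\Lambda$. For $r\ge1$, let $D$ be the larger of $\dim C(a^{\otimes r})$ and $\dim C(b^{\otimes r})$. Lemma~\ref{ranks}(b) provides diagonal matrices $a',b'$, each with at most $D$ distinct entries, such that
\[
a^{\otimes r}\le a'\le2D^3\cdot a^{\otimes r},\qquad b^{\otimes r}\le b'\le2D^3\cdot b^{\otimes r}.
\]
They satisfy \eqref{hyp} with the constant $2D^3\Lambda^r$. Apply Lemma~\ref{diagonal} to them, and use $[a',b']_{n,d}\le(2D^3)^n\cdot[a^{\otimes r},b^{\otimes r}]_{n,d}$. Since $D$ grows polynomially in $r$, we conclude that for every sufficiently large $r$ there are $d$ and $\kappa$ with
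\begin{equation}\label{key}
\gamma\big(a^{\otimes rn},[a^{\otimes r},b^{\otimes r}]_{n,d}\big)\le\kappa\,(16D^8\Lambda^r)^n\le\kappa\,\theta_0^{rn}\qquad\forall n\ge d .
\end{equation}

(a) Take $\theta_0<1$, and then $n>d$ so large that the right-hand side of \eqref{key} is less than $1/(d+1)$. Put $q\coloneqq rn$, and let $j$ range over $\{0,r,\dots,dr\}$. For some $m\ge1$ we then have
\begin{equation}\label{dependence}
m(d+1)\cdot a^{\otimes q}\;\le_A\;m\cdot\bigoplus_ja^{\otimes j}\otimes b^{\otimes(q-j)} .
\end{equation}
We use a variant of the usual telescoping catalyst, namely
\[
c\coloneqq m\cdot\bigoplus_j\bigoplus_{i=j}^{q-1}a^{\otimes i}\otimes b^{\otimes(q-1-i)} .
\]
Adding $m\cdot\bigoplus_j\bigoplus_{i=j+1}^{q-1}a^{\otimes i}\otimes b^{\otimes(q-i)}$ to both sides of \eqref{dependence} gives exactly $a\otimes c\le_Ab\otimes c$.

(b) We may assume that $\cN$ is nonempty. It is closed under addition, so we can take $r\in\cN$ in \eqref{key}. Choose the constants such that $\Lambda<\theta_0<\theta_1<\theta$. Then
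\[
\gamma(a^{\otimes rn},b^{\otimes rn})\le\kappa\,\theta_0^{rn}\sum_{i=0}^d\gamma(a^{\otimes r},b^{\otimes r})^i<\theta_1^{rn}
\]
for large $n$. Hence there is a relation $l_0\cdot a^{\otimes q}\le_Am_0\cdot b^{\otimes q}$ with $q\ge1$ and $m_0/l_0\le\theta_1^q$.

For each residue class modulo $q$ that meets $\cN$, let $n_0$ be its least element in $\cN$. Fix a relation $a^{\otimes n_0}\le_Am_1\cdot b^{\otimes n_0}$ for each, with a common $m_1$. Let $A_1\subseteq A$ be a finite-dimensional subspace containing $1$ and the entries of the matrices $Q$ in all these relations.

Every $n\in\cN$ has the form $n_0+qj$ with $j\ge0$. Taking Kronecker products gives
\[
l_0^j\cdot a^{\otimes n}=P\,(m_1m_0^j\cdot b^{\otimes n})\,Q,
\]
where the entries of $Q$ lie in the span $A_1^n$ of all $n$-fold products. Let $w$ be a row vector whose entries form a basis of $A_1^n$. Then $Q=(1\otimes w)Q_0$ with $Q_0$ constant, so that
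\[
l_0^j\cdot a^{\otimes n}\le m_1m_0^j\cdot(b^{\otimes n}\otimes w).
\]
Hence $\rk\phi(a^{\otimes n})\le\kappa'\theta_1^n\rk\phi(b^{\otimes n}\otimes w)$ for all $\phi$, with $\kappa'$ independent of $n$.

The dimension $D_n$ of $C(b^{\otimes n}\otimes w)$ is polynomially bounded, so $2D_n^2\kappa'\theta_1^n\le\theta^n$ for large $n$. If $m/l\ge\theta^n$, then Lemma~\ref{ranks}(a) yields
\[
l\cdot a^{\otimes n}\;\le\;m\cdot(b^{\otimes n}\otimes w)\;\le_A\;m\cdot b^{\otimes n},
\]
where the last step uses $b^{\otimes n}\otimes w=b^{\otimes n}(1\otimes w)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp}}\label{sec_proof}

After a choice of basis, a representation of $G$ or $H$ is a square matrix over the coordinate ring $k[G]$ or $k[H]$. We first express both containment relations in these terms. For subquotients, this is the algebraic form of Sarason's lemma on semi-invariant subspaces~\cite{sarason}.

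\begin{lem}\label{sq}
A representation $\rho$ of $G$ is a subquotient of $\sigma$ if and only if $\rho\le\sigma$ as matrices over $k[G]$.
\end{lem}

\begin{proof}
If $V=W_1/W_0$, let $Q:V\to W_1$ be a linear section of the projection, and let $P:W\to V$ be a linear extension of the projection. Then $\rho=P\sigma Q$.

Conversely, suppose that $\rho=P\sigma Q$. Let $W_1$ be the subrepresentation generated by the image of $Q$. For $g,g'\in G$,
\[
P\sigma(g)\,\sigma(g')Q=\rho(gg')=\rho(g)P\,\sigma(g')Q .
\]
So $P$ is equivariant on $W_1$. It maps $W_1$ onto $V$ because $PQ=1$.
\end{proof}

For subrepresentations we use the algebra
\[
A\coloneqq\{f\in k[H]\mid f(gh)=f(h)\ \ \forall g\in G,\ h\in H\}.
\]

\begin{lem}\label{sub}
Let $\rho,\sigma$ be representations of $H$. If $\rho\emb\sigma$ over $G$, then $\rho\le_A\sigma$. Conversely, if $\rho\le_A\sigma$, then $\rho\otimes S\emb\sigma\otimes S$ over $G$ for some nonzero representation $S$ of $H$. In characteristic zero one can take $S=k$.
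\end{lem}

\begin{proof}
Let $X:V\to W$ be a $G$-equivariant injection with a linear left inverse $P$. Then $Q(h)\coloneqq\sigma(h)^{-1}X\rho(h)$ has entries in $A$, and $\rho=P\sigma Q$.

Conversely, let $\rho=P\sigma Q$, and put $X(h)\coloneqq\sigma(h)Q(h)\rho(h)^{-1}$. This regular map $H\to\Hom(V,W)$ satisfies
\[
PX(h)=1_V,\qquad X(gh)=\sigma(g)X(h)\rho(g)^{-1}\qquad\forall g\in G,\ h\in H .
\]
The right translates of $X$ span a finite-dimensional representation $E$ of $H$. Every $X'\in E$ satisfies the second identity. It also satisfies $PX'(h)=\pi(X')1_V$ for an invariant functional $\pi:E\to k$ with $\pi(X)=1$.

Let $\mathbf X\in E\otimes\End(S)$ be the invariant element provided by Proposition~\ref{tilt}(a), viewed as a map $H\to\Hom(V,W)\otimes\End(S)$. For $g\in G$, its invariance says that $\mathbf X(g)$ arises from $\mathbf X(1)$ by acting with $g^{-1}$ on $\End(S)$. The second identity says that $\mathbf X(g)$ arises from $\mathbf X(1)$ by acting with $g$ on $\Hom(V,W)$. Hence $\mathbf X(1):V\otimes S\to W\otimes S$ is $G$-equivariant. It is injective because $(P\otimes1_S)\mathbf X(1)$ is the identity.
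\end{proof}

Next we relate arcs to the cones. The arcs of $k[H]$ are the elements $x\in H(K)$. If $x$ has type $\lambda$, then $\rho(x)$ has Smith normal form $\rho(\lambda(t^{-1}))$, and therefore
\begin{equation}\label{type}
\chr_\rho(x,s)=\chr_\rho(s\lambda).
\end{equation}
For a $G$-fixed vector $v$ in a representation $M$ of $H$, let $A_v\subseteq A$ be the subalgebra generated by the coordinates of $h\mapsto h^{-1}v$.

\begin{lem}\label{bounded}
If $x\in H(K)$ has type $\lambda$ and $x(A_v)\subseteq\cO$, then $\lambda\in\Sigma(v)$.
\end{lem}

\begin{proof}
Write $x=x_1\lambda(t^{-1})x_2$ with $x_1,x_2\in H(\cO)$. By assumption $x^{-1}v\in M\otimes\cO$, and hence $\lambda(t)x_1^{-1}v\in M\otimes\cO$. So the weight components of $x_1^{-1}v$ with $\langle\mu,\lambda\rangle<0$ are divisible by $t$. Setting $t=0$ gives $x_1(0)^{-1}v\in M^{\lambda\ge0}$.
\end{proof}

\begin{lem}\label{monotone}
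Let $\rho,\sigma$ be representations of $H$. If $\rho$ is a subquotient of $\sigma$ over $G$, then $\chr_\rho\le\chr_\sigma$ on $\Ssq$. If $X:V\to W$ is a $G$-equivariant injection, regarded as a $G$-fixed vector in $\Hom(V,W)$, then $\chr_\rho\le\chr_\sigma$ on $\Sigma(X)$.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{sq}, equation \eqref{type} and continuity. For the second, let $y\in\Sigma(X)$. For some $h\in H$, the injection $\sigma(h)X\rho(h)^{-1}$ lies in $\Hom(V,W)^{y\ge0}$. It therefore maps $V^{y\ge c}$ into $W^{y\ge c}$ for every $c\in\R$. Now use $\chr_\rho(y)=\int_\R e^c\dim V^{y\ge c}\,dc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The second statement in (a) and the second implication in (b) follow from Lemma~\ref{monotone}. For the rest, we may assume $\Lambda<\infty$. Let $\Lambda'>\Lambda$.

For subquotients, apply Theorem~\ref{matrix} with $R=k[G]$ and with both subalgebras equal to $k$. By \eqref{type}, the matrices $\rho$ and $\sigma$ satisfy \eqref{hyp} with the constant $\Lambda'$.

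For subrepresentations, choose $v$ with $\chr_\rho\le\Lambda'\chr_\sigma$ on $\Sigma(v)$. Take $R=k[H]$, the algebra $A$ above, and $A_0=A_v$. Then \eqref{hyp} holds with the constant $\Lambda'$ by \eqref{type} and Lemma~\ref{bounded}.

For (a), take $\Lambda'<m/l$ and apply Theorem~\ref{matrix}(a) to $l\cdot\rho$ and $m\cdot\sigma$. The resulting matrix $c$ is a representation of $H$. For subquotients, $\eta=c$ is a catalyst by Lemma~\ref{sq}. For subrepresentations, $\eta=c\otimes S$ is a catalyst by Lemma~\ref{sub}.

For (b), take $\Lambda'<\theta$. Under the assumptions of (b), the relation $\preceq$ between representations of $H$ coincides with the matrix preorder, by Lemmas~\ref{sq} and~\ref{sub}. So Theorem~\ref{matrix}(b) is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We start with the converse direction. Suppose that $\rho\otimes\eta\preceq\sigma\otimes\eta$ with $\eta\neq0$. By induction, $\rho^{\otimes n}\otimes\eta\preceq\sigma^{\otimes n}\otimes\eta$ for all $n$. Embed $\eta\otimes\eta^*$ in a representation $E$ of $H$. Since $\eta\otimes\eta^*$ contains the trivial representation, we get $\rho^{\otimes n}\preceq\sigma^{\otimes n}\otimes E$. Lemma~\ref{monotone} gives $\chr_\rho^n\le\chr_\sigma^n\chr_E$ on $\Sigma$ for all $n$, and hence $\chr_\rho\le\chr_\sigma$ on $\Sigma$. If $\rho^{\otimes n}\preceq\sigma^{\otimes n}$, then the same inequality follows directly from that lemma. In both cases $\wt_\rho\le\wt_\sigma$ on $\Sigma$, because
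\begin{equation}\label{logch}
0\le\log\chr_\rho-\wt_\rho\le\log\dim V
\end{equation}
and $\wt_\rho$ is positively homogeneous.

Now assume \ref{real} and \ref{trop}. Fix a norm on $\fa$, and compactify $\fa$ by adding its sphere of directions. By \eqref{logch}, the function
\[
\Phi(y)\coloneqq\frac{\log\chr_\sigma(y)-\log\chr_\rho(y)}{1+\|y\|}
\]
extends continuously, with value $\wt_\sigma(y)-\wt_\rho(y)$ in the direction of a unit vector $y$. The two assumptions say that $\Phi$ is positive on the closure of $\Sigma$.

Each $\Sigma(v)$ is a finite union of closed polyhedral cones, indexed by the sets of weights that can occur in $hv$. Moreover $\Sigma(v\oplus v')\subseteq\Sigma(v)\cap\Sigma(v')$. So the closures of the $\Sigma(v)$ form a directed family of compact sets whose intersection is the closure of $\Ssub$. By compactness there is $\varepsilon>0$ such that $\Phi\ge\varepsilon$ on $\Ssq$ in the subquotient case, and on some $\Sigma(v)$ in the subrepresentation case.

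It follows that $\Lambda(\rho,\sigma)<1$, so Theorem~\ref{sharp}(a) proves (a). For any nonzero representation $\upsilon$ of $H$ we have $\log\chr_\upsilon(y)=O(1+\|y\|)$. Hence also
\begin{equation}\label{room}
\Lambda(\rho^{\otimes m}\otimes\upsilon,\sigma^{\otimes m})<1\qquad\text{for some }m\ge1 .
\end{equation}

We turn to (b). Write $Z\coloneqq Z_\sigma$, and let $\zeta$ be the character through which $Z$ acts on $W$. The condition in (b) is necessary, since $Z$ acts through $\zeta^n$ on every subquotient of $\sigma^{\otimes n}$.

For sufficiency, we may assume that the condition holds for at least one $n$. Then $Z$ acts trivially by conjugation on the subalgebra $\End(V)\otimes1\otimes\dots\otimes1$ of $\End(V^{\otimes n})$. So it acts on $V$ through a character as well. Note also that $\dim W\ge2$, by \ref{real} at $y=0$.

In the subrepresentation case, take $\upsilon$ as in Lemma~\ref{universal}(a). In the subquotient case, take $\upsilon\coloneqq k\oplus\rho\oplus\sigma^*$. By \eqref{room}, the proof of Theorem~\ref{sharp}(a) yields catalysts for the pairs $(\rho^{\otimes m}\otimes\upsilon,\sigma^{\otimes m})$ and $(\rho,\sigma)$. Their tensor product $\eta$ is a catalyst for both pairs. Iterating the two containments and tensoring with $\eta^*$ gives
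\begin{equation}\label{absorb}
\rho^{\otimes n}\otimes\upsilon^{\otimes\lfloor n/m\rfloor}\preceq\sigma^{\otimes n}\otimes E_0\qquad\forall n\ge0,\qquad\text{where }E_0\coloneqq\eta\otimes\eta^* .
\end{equation}

The space $E_0^Z$ of $Z$-invariants is a representation of $G$, as $Z$ is normal. By Lemma~\ref{universal}(b), there are $j$ and a character $\chi$ with
\begin{equation}\label{twist}
(k\oplus E_0^Z)\otimes\chi\emb\sigma^{\otimes j}.
\end{equation}
In particular $\chi\emb\sigma^{\otimes j}$, so $Z$ acts on $\chi$ through $\zeta^j$. We have $\rho^{\otimes j}\otimes\chi^{-1}\preceq\upsilon^{\otimes i}$ for all $i\gg1$. For subrepresentations this holds by the choice of $\upsilon$. For subquotients it holds because $\chi^{-1}$ is a quotient of $(\sigma^*)^{\otimes j}$. Thus \eqref{absorb}, with $n-j$ in place of $n$, gives
\[
\rho^{\otimes n}\otimes\chi^{-1}\preceq\sigma^{\otimes(n-j)}\otimes E_0\qquad\forall n\gg1 .
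\]

Suppose that $Z$ acts on $\rho^{\otimes n}$ through $\zeta^n$. Then it acts on the left-hand side through $\zeta^{n-j}$, and the corresponding eigenspace on the right is $\sigma^{\otimes(n-j)}\otimes E_0^Z$. We may replace the right-hand side by this eigenspace. For subrepresentations this is clear. For subquotients, $\eta$ is a direct sum of tensor products of copies of $\rho$, $\sigma$ and $\sigma^*$. Hence $Z$ acts on the right-hand side through a diagonalizable group, for which taking an eigenspace is exact. Together with \eqref{twist}, we obtain
\[
\rho^{\otimes n}\preceq\sigma^{\otimes(n-j)}\otimes E_0^Z\otimes\chi\emb\sigma^{\otimes n}.\qedhere
\]
\end{proof}

\section{The case of the affine group, and two counterexamples}\label{sec_ex}

For the group of affine transformations of a line, both cones are easy to compute, and they differ.

\begin{prop}
Let $G=\left\{\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)\right\}$ be the stabilizer of $e_1$ in $H=\GL_2$. Then
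\[
\Ssq=\{y\in\R^2\mid y_1y_2\le0\},\qquad\Ssub=\{y\in\R^2\mid\max(y_1,y_2)\ge0\}.
\]
\end{prop}

\begin{proof}
Let $x\in G(K)$ have type $(\lambda_1,\lambda_2)$ with $\lambda_1\ge\lambda_2$. Then $-\lambda_1$ is the least valuation of an entry, and $-\lambda_1-\lambda_2$ is the valuation of the determinant. Both $1$ and the determinant are entries of $x$, so $\lambda_1\ge0\ge\lambda_2$. Every such pair occurs, as one sees by taking the second column to be $(t^{-\lambda_1},t^{-\lambda_1-\lambda_2})$. This determines $\Ssq$.

The set claimed to be $\Ssub$ is $\Sigma(e_1)$, so we must show that it lies in every $\Sigma(v)$. For a $G$-fixed vector $v\in M$, the morphism $he_1\mapsto hv$ on $H/G=k^2\setminus\{0\}$ extends to an equivariant polynomial map $\psi:k^2\to M$. Restricting $\psi$ to the line $ke_i$ shows that all weights occurring in $\psi(e_i)$ are nonnegative multiples of the weight of $e_i$. So if $y_i\ge0$, then $\psi(e_i)\in Hv\cap M^{y\ge0}$.
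\end{proof}

\begin{ex}
For this group, let $\rho$ be trivial and $\sigma=\operatorname{Sym}^3(k^2)\otimes\det^{-2}$. The weights $(1,-2)$ and $(-2,1)$ of $\sigma$ show that \ref{real} and \ref{trop} hold on $\Ssq$. But $\wt_\sigma(1,1)=-1<0=\wt_\rho(1,1)$, and $(1,1)\in\Ssub$. So there is neither a catalytic nor an asymptotic embedding, and $\Ssub$ cannot be replaced by $\Ssq$ in Theorem~\ref{main}.
\end{ex}

The restriction on the characteristic in Theorem~\ref{sharp}(b) is necessary, already for $\SL_2$.

\begin{prop}\label{charp}
Let $\operatorname{char}k=p>0$ and $G=H=\SL_2$. There are representations $\rho,\sigma,\sigma'$ with
\[
\chr_\sigma=\chr_{\sigma'},\qquad\Lambda(\rho,\sigma)<1,\qquad\rho\emb2\cdot\sigma,\qquad\rho\emb\sigma',
\]
such that $\rho^{\otimes n}$ does not embed in $\sigma^{\otimes n}$ for any $n\ge1$.
\end{prop}

\begin{proof}
Let $L$ be the standard representation and $F$ its Frobenius twist. Put $\rho\coloneqq2\cdot F$ and $\sigma\coloneqq F\oplus2\cdot L^{\otimes p}$, and let $\sigma'$ be the semisimplification of $\sigma$. Since $F$ is a composition factor of $L^{\otimes p}$, we have $\rho\emb\sigma'$ and $\Lambda\le2/3$.

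The Lie algebra acts trivially on $\rho^{\otimes n}$, whose weight space of weight $pn$ has dimension $2^n$. On the other hand, $\sigma^{\otimes n}$ is a direct sum of representations $F^{\otimes(n-j)}\otimes L^{\otimes pj}$, in each of which this weight space is a line. The lowering operator kills that line only for $j=0$, and this summand occurs once. So the vectors of weight $pn$ in $\sigma^{\otimes n}$ that are killed by the Lie algebra span at most a line, and no embedding exists.
\end{proof}

Finally, the case $\Lambda=1$ depends on more than the characters, even when \ref{real} holds.

\begin{prop}\label{border}
Let $G=\mathbb{G}_a^2$, in any characteristic. There are representations $\rho,\rho',\sigma$ with
\[
\chr_\rho=\chr_{\rho'}<\chr_\sigma\ \text{ on }\Ssq,\qquad\rho'\emb\sigma,
\]
such that $\rho$ is neither catalytically nor asymptotically a subquotient of $\sigma$.
\end{prop}

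\begin{proof}
Let
\[
\rho(z_1,z_2)\coloneqq\begin{pmatrix}1&0&z_1\\0&1&z_2\\0&0&1\end{pmatrix},
\]
let $\rho'$ be the transposed matrix, and put $\sigma\coloneqq\rho'\oplus k$. Choose $H$ as in Remark~\ref{wlog}, so that $\rho$ and $\rho'$ extend to it. Transposition preserves Smith normal forms, so the claim about characters follows from \eqref{type}.

Suppose that $\rho\otimes\eta=P(\sigma\otimes\eta)Q$ with $\eta\ne0$ and constant $P,Q$. Let $\bar\eta\neq0$ be the homogeneous part of $\eta$ of highest degree in $z_1,z_2$. Comparing the parts of highest degree gives
\[
\begin{pmatrix}z_1\\z_2\end{pmatrix}\otimes\bar\eta\;\le\;\begin{pmatrix}z_1&z_2\end{pmatrix}\otimes\bar\eta .
\]
The dimension of the $k$-span of the rows is monotone under $\le$. If $U$ is this span for $\bar\eta$, we obtain $\dim(z_1U+z_2U)\le\dim U$, and hence $z_1U=z_2U$. Multiplication by $z_1/z_2$ is then an endomorphism of $U$. An eigenvector would be a nonzero vector of polynomials annihilated by some $z_1-cz_2$, which is impossible. By Lemma~\ref{sq}, there is no catalyst.

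This also rules out $\rho^{\otimes n}\preceq\sigma^{\otimes n}$, since that containment would make $\bigoplus_{i=0}^{n-1}\rho^{\otimes i}\otimes\sigma^{\otimes(n-1-i)}$ a catalyst.
\end{proof}

\end{document}
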